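# 4D equivalence theorem on singular internal spaces and a sharp condition for bounded amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree-level scattering of Kaluza-Klein gauge bosons when the symmetry is broken by boundary conditions on an internal space that may have any dimension and may be singular. We prove the equivalence theorem for any number $N$ of external lines, with the towers fully summed, and identify the high-energy limit. The hypotheses are that the gradients of the mode functions lie in $L^N$ and that the propagators obey a bound. This bound is automatic for $N=4$, and we establish it on orbifolds and, in an explicit range, on conifolds. For elastic scattering of like-charged longitudinal bosons we derive an exact formula. It shows that the amplitude is bounded if and only if the gradient of the mode function lies in $L^4$. If the mode behaves as $r^\nu$ at a conical point, with $\nu<1/2$, the amplitude grows as $E^{2-4\nu}$ although the usual unitarity sum rules hold. We compute the coefficient and give a flat 6D $SU(5)$ model in which the growth is $E^{2/3}$.

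## 1 Introduction

In a 4D Higgs theory, the terms of order $E^4/m^4$ and $E^2/m^2$ in the scattering of longitudinal gauge bosons cancel. The equivalence theorem explains this in two steps [1]. The amplitude approaches that of the would-be Nambu-Goldstone (NG) fields, and the NG amplitude is $O(1)$.

For gauge bosons that acquire mass by compactification, the cancellation is due to the Kaluza-Klein (KK) tower [2, 3]. Abe, Haba, Hayakawa, Matsumoto, Matsunaga and Miyachi [4] derived the equivalence theorem for symmetry breaking on $S^1/Z_2$ from the Slavnov-Taylor identities. They confirmed it, up to $O(m/E)$, for four $X$ bosons of $SU(5)$. Related work treats 6D orbifolds [5], brane kinetic terms [6] and general 5D backgrounds [7]. Hang, Zhao, He and Qiu [8] treat any number of legs in a warped fifth dimension. Bonifacio and Hinterbichler [9] proved the four-point sum rules on every smooth closed manifold, and Ref. [10] adds fermions.

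Does breaking by boundary conditions always lead to an $O(1)$ amplitude? In the works above the mode functions are regular, and the energy expansion can be made under the KK sum. This need not be so in the conifold GUTs of Hebecker and Ratz [11], where the deficit angles and gauge twists are arbitrary.

In this paper we answer the question at tree level.

1. We prove the $N$-point equivalence theorem without assuming a smooth internal space. On a conifold it holds whenever the smallest cone exponent exceeds $1-2/N$.
2. For like-charge elastic scattering we find a necessary and sufficient condition for a bounded amplitude. The difference from the NG amplitude is always of relative order $m^2/E^2$, but the NG amplitude need not be $O(1)$.
3. On a conifold we determine the resulting power law and its coefficient.

Section 2 describes the gauge symmetry, and section 3 gives the Ward identity. Section 4 derives the equivalence theorem, and section 5 proves the propagator bound used there. Section 6 contains the exact four-point amplitude, which section 7 evaluates in the GUT on a conifold. Section 8 is a summary with some comments.

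## 2 Gauge symmetry on a singular internal space

We work on $\mathbb R^{1,3}\times K$ with signature $(-+++)$. Here $K$ is the regular part of the internal space. It is a Riemannian manifold with a measure $d\mu=w\,d\mathrm{vol}$ of finite total mass, where the smooth weight $w>0$ accounts for a warp factor.

The gauge field takes values in a flat bundle of compact Lie algebras, whose holonomies are the gauge twists. We write $d$ for the exterior derivative along $K$ and $\langle\,,\rangle$ for the invariant metric. The pairing $(a,b)=\int_K\langle a,b\rangle d\mu$ is extended bilinearly to complex fields. The 4D Lagrangian is

$$
\mathcal L_4=-\frac14\int_K\langle F_{MN},F^{MN}\rangle\,d\mu,\qquad F_{MN}=\partial_MA_N-\partial_NA_M+g[A_M,A_N]. \tag{1}
$$

Boundary conditions are specified by spaces $\mathcal C^l$ of bounded smooth $l$-forms. These must contain the compactly supported forms and be closed under $d$ and the bracket. Let $W_l^p$ be the closure of $\mathcal C^l$ in the norm $\|a\|_p+\|da\|_p$. By Hölder's inequality,

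$$
[W_l^{p_1},W_{l'}^{p_2}]\subset W_{l+l'}^{p_3},\qquad \frac1{p_3}=\frac1{p_1}+\frac1{p_2}\le1, \tag{2}
$$

and the Leibniz rule holds. Gauge functions and the components $A_\mu$ are 0-forms. The internal components form a 1-form $A^K$.

We have three examples in mind.

* **Orbifolds** $M/\mathcal G$, with $M$ a closed manifold of any dimension, $\mathcal G$ finite and $w$ smooth on $M$. The $\mathcal C^l$ are the invariant smooth forms on $M$. This includes the model of Ref. [4].
* **Warped intervals**, with $w$ smooth and positive up to the ends. At each end the gauge functions lie in a chosen subalgebra.
* **Conifolds**, which are closed oriented surfaces with finitely many conical tips and $w=1$. The 0-forms in $\mathcal C^0$ are covariantly constant near the tips, and the higher forms vanish there.

Near a tip of a conifold, $ds^2=dr^2+r^2d\vartheta^2$ with $0\le\vartheta<2\pi\beta$. A field component with holonomy $e^{2\pi i\alpha}$ has partial waves behaving as $r^{|n+\alpha|/\beta}$, $n\in\mathbb Z$. We denote by $\nu_*$ the smallest positive exponent over all components and tips. At an orbifold point the exponents are integers.

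On a conifold, $W_0^p$ consists of all sections with $a,da\in L^p$. This follows by cutting off near the tips. One uses Hardy's inequality, or the vanishing capacity of a point for untwisted components with $p\le2$.

Let $L_l=d^*d$ be the operator of the form $(da,db)$ on $W_l^2$. A normalized solution of $L_0f=m^2f$ is a KK gauge boson. If $m>0$, its would-be NG mode is $df/m$. The operator $L_1$ annihilates the NG modes and gives the masses of the physical scalars.

We assume three Sobolev properties, which are standard in the examples:

* mode functions are bounded;
* bounded elements of $W_0^2$ are closed under the bracket;
* a mode with $df\in L^p$, $p\ge2$, belongs to $W_0^p$.

Finally, put $Q_z(a,b)=(da,db)-z(a,b)$ and consider

$$
Q_z(a,b)=(\xi,b)+(\eta,db)\quad\text{for all }b\in\mathcal C^l. \tag{3}
$$

We say that the **propagator bound $(R_p)$** holds if the following is true for $l=0,1$ and every $\delta>0$. For large $|z|$ with $|\arg z|\ge\delta$, and for all $\xi,\eta\in L^p$, Eq. (3) has a unique solution $a\in W_l^p$, and

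$$
|z|\,\|a\|_p+|z|^{1/2}\|da\|_p\le C_\delta\left(\|\xi\|_p+|z|^{1/2}\|\eta\|_p\right). \tag{4}
$$

The bound $(R_2)$ holds on every $K$ by the Lax-Milgram lemma, since $|Q_z(a,\bar a)|\ge\sin(\delta/2)(\|da\|_2^2+|z|\|a\|_2^2)$.

## 3 4D Lagrangian and Ward identity

We generate tree amplitudes from classical solutions, as in Ref. [12]. Take $N\ge4$ external waves $A_ie^{ik_ix}$ with $A_i=(A_{i\mu},A_i^K)\in W^N$ and $\sum k_i=0$. A gauge boson corresponds to $A_i=(\epsilon_if_i,0)$, with $k_i^2=-m_i^2$ and $k_i\cdot\epsilon_i=0$.

Introduce commuting parameters with $t_i^2=0$, and write

$$
A=\sum_{1\le|I|\le N-2}t_IA_Ie^{ik_Ix},\qquad t_I=\prod_{i\in I}t_i,\quad k_I=\sum_{i\in I}k_i,\quad A_I\in W^{N/|I|}. \tag{5}
$$

Let $\mathcal S$ be the coefficient of $t_1\cdots t_N$ in $\mathcal L_4$. In each term of $\mathcal S$ the index sets partition $\{1,\dots,N\}$. Hölder's inequality therefore makes $\mathcal S$ a continuous polynomial in the $A_I$.

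For $2\le|I|\le N-2$ we assume $s_I=-k_I^2\ne0$ and impose the Landau gauge $k_I^\mu A_{I\mu}=0$. The quadratic terms become

$$
-Q_{s_I}(A_{I\mu},A^\mu_{I^c})-Q_{s_I}(A_I^K,A_{I^c}^K). \tag{6}
$$

Varying $A_{I^c}$ gives Eq. (3) for the components of $A_I$, with $z=s_I$. The sources are polynomials in $A_{I'}$ and $dA_{I'}$ with $I'\subsetneq I$, and they lie in $L^{N/|I|}$.

If $(R_{N/|I|})$ applies, these equations have a unique recursive solution. The value of $\mathcal S$ at this solution is the tree amplitude $\mathcal M[A_1,\dots,A_N]$. It is multilinear, and each of its propagators contains the whole KK tower.

Now suppose that the $A_i$ solve the linearized field equations. Adding terms with $|I|\ge N-1$ to Eq. (5) then does not change $\mathcal S$. Consider a gauge function $\Lambda$ of the form (5), with $\Lambda_I\in W_0^{N/|I|}$. It acts by

$$
A_M\to e^{-g\,\mathrm{ad}\Lambda}A_M+\frac{1-e^{-g\,\mathrm{ad}\Lambda}}{g\,\mathrm{ad}\Lambda}\,\partial_M\Lambda . \tag{7}
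$$

The series terminate. By Eq. (2), this map preserves the spaces in Eq. (5) and leaves $\mathcal S$ invariant.

Transformations with all $\Lambda_i=0$ bring any configuration uniquely to the Landau gauge. Indeed, at order $I$ they shift $k_I\cdot A_I$ by $ik_I^2\Lambda_I$ plus terms of lower order. Hence the stationary points of $\mathcal S$ without gauge fixing form a single orbit, on which $\mathcal S=\mathcal M$.

A general transformation (7) maps stationary points to stationary points and shifts the external waves. We obtain the Ward identity

$$
\mathcal M[A_1,\dots,A_N]=\mathcal M[A_1+(ik_1\Lambda_1,d\Lambda_1),\dots,A_N+(ik_N\Lambda_N,d\Lambda_N)],\qquad\Lambda_i\in W_0^N. \tag{8}
$$

No second derivative of a mode function has been used.

## 4 4D equivalence theorem

We take on-shell momenta with $k_i/E=\hat k_i+O(1/E)$. The $\hat k_i$ are real, nonzero and null, and $\hat s_I=-\hat k_I^2\ne0$ for $2\le|I|\le N-2$. Transverse polarizations are $\hat\epsilon_i+O(1/E)$.

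Timelike channels have KK poles at arbitrarily large real energy. We therefore let $E\to\infty$ along a ray $0<\arg E<\pi/2$, which may be as close to the real axis as we wish.

Let $\mathcal M_{NG}$ be the Landau-gauge amplitude in which every longitudinal wave is replaced by $(0,i\,df_i/m_i)$.

Let $\mathcal M_0(y)$ be the tree amplitude, at momenta $\hat k_i$, of the theory obtained from Eq. (1) by dropping all derivatives along $K$. This is massless 4D Yang-Mills theory with $\dim K$ adjoint scalars. In $\mathcal M_0(y)$, a transverse leg is a gluon with wave function $\hat\epsilon_if_i(y)$, and a longitudinal leg is a scalar with wave function $i\,df_i(y)/m_i$.

The equivalence theorem reads as follows.

*Suppose that $df_i\in L^N$ for all legs, and that $(R_p)$ holds for $p=N/2,N/3,\dots,N/(N-2)$. Then*

$$
\mathcal M=\mathcal M_{NG}+O(E^{3-N}),\qquad \lim_{E\to\infty}E^{N-4}\mathcal M=\int_K\mathcal M_0(y)\,d\mu(y). \tag{9}
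$$

For $N=4$ only $(R_2)$ is needed, so $df_i\in L^4$ suffices on every internal space.

To derive Eq. (9), we first apply Eq. (8) with $\Lambda_i=if_i/m_i$ to each longitudinal leg. This is the familiar subtraction of $k_i/m_i$ from the polarization vector [1, 13]. It gives the exact replacement

$$
(\epsilon_{iL}f_i,0)\to\left(v_if_i,\ i\,df_i/m_i\right),\qquad v_i=\epsilon_{iL}-\frac{k_i}{m_i}=O(m_i/E). \tag{10}
$$

Next we rescale $A_I=E^{1-|I|}a_I$. Then $E^{N-4}\mathcal S$ is the same polynomial in the $a_I$, with $k_i$ replaced by $k_i/E$ and $d$ by $d/E$. The recursion becomes

$$
E^{-2}Q_{s_I}(a_I,b)=(\xi_I,b)+E^{-1}(\eta_I,db). \tag{11}
$$

Here $\xi_I$ and $\eta_I$ are polynomials in $a_{I'}$ and $da_{I'}/E$, with coefficients that converge as $E\to\infty$.

Put $\|a\|_{p,E}=\|a\|_p+\|da\|_p/|E|$ and $p=N/|I|$. Eq. (4) gives

$$
\|a_I\|_{p,E}\le C\left(\|\xi_I\|_p+\|\eta_I\|_p\right). \tag{12}
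$$

Induction on $|I|$ and Hölder's inequality yield

$$
|\mathcal M[A_1,\dots,A_N]|\le C|E|^{4-N}\prod_i\|A_i\|_{N,E}. \tag{13}
$$

Expand the amplitude with the waves (10) by multilinearity. Each term containing some $v_i$ is $O(E^{3-N})$ by Eq. (13). This proves the first relation in Eq. (9).

For the second, put $\zeta=s_I/E^2$, which tends to $\hat s_I$. Suppose first that the sources in Eq. (11) are fixed, smooth and compactly supported. Then $a_I+\xi_I/\zeta$ solves Eq. (11) with the sources $d^*\eta_I/E$ and $d\xi_I/(\zeta E)$. By Eq. (12),

$$
a_I\to-\xi_I/\hat s_I,\qquad da_I/E\to0\qquad\text{in }L^p. \tag{14}
$$

Such sources are dense in $L^p$, and Eq. (12) is uniform in $E$. So Eq. (14) holds for any sources that converge in $L^p$, with $\xi_I$ on the right replaced by its limit.

By induction, every $a_I$ converges to the solution of the recursion with $d=0$. At each point $y$ this is the recursion of the massless 4D theory. Passing to the limit in $E^{N-4}\mathcal S$ completes the derivation.

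On an orbifold the limiting sources are smooth on $M$, so the density step is unnecessary. The error in the second relation of Eq. (9) is then $O(1/E)$.

As a check, take $X^{(1/2)}X^{(1/2)*}\to X^{(1/2)}X^{(1/2)*}$ in the model of Ref. [4]. The overlap $g^2\int|df/m|^4$ equals $\frac32g_4^2$, and Eq. (9) gives

$$
\frac32g_4^2\left[\frac{3+\cos\theta}{1-\cos\theta}-\cos\theta\right].
$$

This agrees with Table 6 of Ref. [4].

## 5 Propagators on orbifold and conifold

*The bound $(R_p)$ holds for all $1<p<\infty$ on orbifolds and warped intervals. On a conifold it holds for $1<p<\infty$ with $|1-2/p|<\nu_*$.*

For an orbifold we use the standard resolvent estimate for the Hodge Laplacians $\Delta_l$ on the closed manifold $M$ [14]. For large $z$ with $|\arg z|\ge\delta$ and $j,j'\in\{0,1\}$, it states that

$$
\|\nabla^j(\Delta_l-z)^{-1}(\nabla^*)^{j'}\|_{p\to p}\le C|z|^{(j+j')/2-1}.
$$

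This is Eq. (4) for $l=0$. The case $l=1$ follows from

$$
(L_1-z)^{-1}=(\Delta_1-z)^{-1}-z^{-1}d(\Delta_0-z)^{-1}d^*.
$$

For a conifold we adapt the Mellin method for elliptic problems on cones [15]. Take $l=0$ and $p\ge2$ first, and put $\gamma=1-2/p$.

**The infinite cone.** Let $\Pi$ be the orthogonal projection of 1-forms onto gradients. The $L^2$ norm of 1-forms is conformally invariant. So in the coordinates $(\ln r,\vartheta)$, $\Pi$ is the Fourier multiplier

$$
\frac{\lambda_a\lambda_b}{\lambda_1^2+\lambda_2^2},\qquad\lambda_1\in\mathbb R,\quad\lambda_2=\frac{n+\alpha}{\beta}.
$$

The $L^p$ norm of a 1-form becomes the norm on the cylinder with a factor $r^{-\gamma}$. Conjugation by this factor shifts $\lambda_1$ by $\gamma$ in the imaginary direction.

For $\lambda_2=0$ the symbol is constant. Otherwise $|\lambda_2|\ge\nu_*>\gamma$, so no pole is crossed, and the shifted symbol satisfies the conditions of the Marcinkiewicz multiplier theorem. Thus $\Pi$ is bounded on $L^p$.

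**A local estimate.** Put $h=|z|^{-1/2}$. Cover $K$, with bounded overlap, by discs $D$ of radius comparable to $h$. Each disc is either centered at a tip or has a double $2D$ free of tips.

For the $L^2$ solution of Eq. (3), let $X=|a|+h|da|$ and $Z=h^2|\xi|+h|\eta|$. We claim

$$
\|X\|_{L^p(D)}\le C\|Z\|_{L^p(2D)}+Ch^{2/p-1}\|X\|_{L^2(2D)}. \tag{15}
$$

Rescale to $h=1$. Away from the tips, Eq. (15) is the interior elliptic estimate.

At a tip, the Sobolev inequality controls $a$ in $L^p$. Multiply $a$ by a cutoff $\chi$ equal to 1 on $D$. Then $(d(\chi a),db)$ is a functional of $b$ of the form (3), with $L^p$ sources supported in $2D$. The terms containing $d\chi$ are controlled by the interior estimate.

This functional vanishes when $b$ is covariantly constant on $2D$. By the Poincaré inequality and the Hahn-Banach theorem, it equals $(\tilde\eta,db)$ for some $\tilde\eta\in L^p(2D)$, with norm bounded by the right side of Eq. (15). Hence $d(\chi a)=\Pi\tilde\eta$, which proves the claim.

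**Summation.** For small $\varepsilon$, the coercivity of $Q_z$ survives conjugation by $e^{-\varepsilon\,\mathrm{dist}(\cdot,D)/h}$. This is the Combes-Thomas argument [16], and it gives

$$
\|X\|_{L^2(2D)}\le C\sum_{D'}e^{-\varepsilon\,\mathrm{dist}(D,D')/h}\|Z\|_{L^2(D')}.
$$

The row and column sums of these exponential factors are bounded uniformly in $h$. Also $\|Z\|_{L^2(D')}\le Ch^{1-2/p}\|Z\|_{L^p(D')}$. Summing the $p$-th power of Eq. (15) gives Eq. (4). The conjugate exponents $p'$ follow by duality, since $Q_z$ is symmetric.

**One-forms.** The Hodge star identifies 2-forms with 0-forms. We can therefore solve

$$
(d^*\psi,d^*\psi')-z(\psi,\psi')=(\xi,d^*\psi')+z(\eta,\psi')
$$

for a 2-form $\psi$, with the bound just proved. Put $a=(d^*\psi-\xi)/z$. Then $(a,d^*\psi')=(\psi+\eta,\psi')$ whenever $\psi',d^*\psi'\in L^{p'}$.

The closure of $d$ on compactly supported 1-forms is its double adjoint. Hence $a\in W_1^p$ and $da=\psi+\eta$. This $a$ solves Eq. (3) and obeys Eq. (4). Uniqueness follows from existence at the conjugate exponent.

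On an interval, Eq. (15) follows by integrating the differential equation, and the summation is unchanged. For $l=1$ there one has simply $a=-\xi/z$.

On a conifold, $|df|\le C(1+r^{\nu_*-1})$ near a tip. Thus $df\in L^N$ if $\nu_*>1-2/N$. The exponents needed in section 4 satisfy $|1-2/p|\le1-4/N$, so they are covered as well. We conclude:

*On a conifold with $\nu_*>1-2/N$, Eq. (9) holds for all amplitudes of $N$ gauge bosons.*

## 6 Amplitudes of four massive gauge bosons

We return to a general $K$ and show that the $L^4$ condition is necessary.

Let $T_1,T_2,T_3$ be orthonormal generators of an $su(2)$ subalgebra, with $[T_1,T_2]=T_3$ and $T_3$ covariantly constant. Consider a charged boson $X$ of mass $m>0$ with

$$
f=\varphi\,\frac{T_1+iT_2}{\sqrt2},\qquad\|\varphi\|_2=1.
$$

The $X$ bosons of $SU(5)$ are of this form. We study $X_LX_L\to X_LX_L$. This process has no $s$-channel exchange, so $E$ can be real.

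In the center-of-mass frame each particle has energy $E$ and momentum $k\,n_i$, where $k^2=E^2-m^2$ and $n_i$ is a unit vector. The polarizations are $\epsilon_i=(k,En_i)/m$. The scattering angle is fixed, with $0<\theta<\pi$.

For four vectors of equal mass and incoming momenta, Eq. (1) assigns to the pairing $(12|34)$ the contribution $g^2$ times

$$
-V_{12}\cdot V_{34}\,\big(f_{12},(L_0-s_{12})^{-1}f_{34}\big)+e_{12}e_{34}\big(J_{12},(L_1-s_{12})^{-1}J_{34}\big)-(e_{13}e_{24}-e_{14}e_{23})(f_{12},f_{34}), \tag{16}
$$

where

$$
\begin{aligned}
&e_{ij}=\epsilon_i\cdot\epsilon_j,\qquad f_{12}=[f_1,f_2],\qquad J_{12}=[df_1,f_2]-[f_1,df_2],\\
&V_{12}=e_{12}(k_1-k_2)+2(k_2\cdot\epsilon_1)\epsilon_2-2(k_1\cdot\epsilon_2)\epsilon_1 .
\end{aligned}
$$

The three terms are (a) vector exchange, (b) scalar exchange and (c) the quartic vertex. Since $f_{12},J_{12}\in L^2$, the KK sums converge absolutely without any $L^4$ hypothesis. Moreover $(k_1+k_2)\cdot V_{12}=0$ and $d^*J_{12}=0$, so Eq. (16) is the same in all $R_\xi$ gauges and in the unitary gauge.

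Define

$$
\rho=|\varphi|^2,\qquad\sigma=|d\varphi|^2,\qquad J=\mathrm{Im}\,\bar\varphi\,d\varphi,\qquad\omega=\mathrm{Im}\,d\bar\varphi\wedge d\varphi,
$$

and $U_0=\|\rho\|_2^2$, $U_1=\|d\rho\|_2^2$. The operators $L_l$ act on these fields through the $T_3$ component.

For our process the pairing $(12|34)$ vanishes, while $f_{13}=-i\rho T_3$ and $J_{13}=2JT_3$. Thus $\mathcal M=g^2\sum_{c=\pm\cos\theta}T(c)$, where $T(\cos\theta)$ is the pairing $(13|24)$.

Put $\tau=k^2(1-c)$ and $Y=\tau+m^2$. The squared momentum transfer is $q^2=2\tau$. We find

$$
\begin{aligned}
&m^2e_{13}=m^2c-\tau,\qquad m^2e_{12}=-(k^2+E^2),\qquad m^2e_{14}=-(k^2+E^2c),\\
&m^2V_{13}=\big(2E(\tau+m^2c),\ k[\tau+m^2(2-c)](n_1+n_3)\big).
\end{aligned}
$$

The vector $V_{24}$ has the opposite spatial part. Eq. (16) becomes

$$
m^4T=-\Phi Y^2\big(\rho,(L_0+q^2)^{-1}\rho\big)+q^2\Psi\big(J,(L_1+q^2)^{-1}J\big)+E^2(1-c)[2k^2+E^2(1+c)]U_0, \tag{17}
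$$

with the non-negative coefficients $\Psi=2(\tau-m^2c)^2/\tau$ and

$$
\begin{aligned}
\Phi&=\frac{4E^2(\tau+m^2c)^2+2(1+c)k^2[\tau+m^2(2-c)]^2}{Y^2}\\
&=2k^2(3+c)+4m^2c+\frac{2m^4(1-c)[\tau(1+c)-2m^2c]}{Y^2}.
\end{aligned}
$$

As a check, the exchange of a massless mode is proportional to $\Phi Y^2/q^2$. Its coefficients of $E^4$, $m^2E^2$ and $m^4$ are $3-2c-c^2$, $8c$ and $(1+c+2c^2)/(1-c)$. These are the entries (5c) in Table 5 of Ref. [4].

We do not expand under the KK sums. Instead we use two consequences of the mode equation:

$$
\sigma=(m^2-\tfrac12L_0)\rho\quad\text{(weakly)},\qquad 4\|J\|_2^2+3U_1=4m^2U_0. \tag{18}
$$

The first is the Leibniz rule. For the second, testing the mode equation with $\rho\bar\varphi$ gives $\int\rho\sigma\,d\mu=m^2U_0-U_1/2$. One then inserts $\rho\sigma=|d\rho|^2/4+|J|^2$. Together with completeness, this identity is the usual pair of sum rules [3, 9].

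Introduce the non-negative functions

$$
G_V(q^2)=\Big(\rho,\frac{(m^2-L_0/2)^2}{L_0+q^2}\rho\Big),\qquad G_S(q^2)=\Big(J,\frac{L_1}{L_1+q^2}J\Big). \tag{19}
$$

They are finite because $\rho\in W_0^2$ and $J\in L^2$, and they tend to zero by dominated convergence. Now use

$$
\frac{Y^2}{\lambda+q^2}=\frac{(m^2-\lambda/2)^2}{\lambda+q^2}+m^2+\frac\tau2-\frac\lambda4,\qquad\frac{q^2}{\lambda+q^2}=1-\frac\lambda{\lambda+q^2}.
$$

With Eq. (18), this decomposes Eq. (17) as in Table 1.

**Table 1.** The exact coefficients in $m^4T(c)$.

| | $G_V$ | $G_S$ | $U_0$ | $U_1$ |
|---|---|---|---|---|
| (a) | $-\Phi$ | $0$ | $-\Phi(m^2+\tau/2)$ | $\Phi/4$ |
| (b) | $0$ | $-\Psi$ | $m^2\Psi$ | $-3\Psi/4$ |
| (c) | $0$ | $0$ | $E^2(1-c)[2k^2+E^2(1+c)]$ | $0$ |

The contributions of the last two columns add up to $c\,[(2k^2+4m^2)U_1-8m^2E^2U_0]+\mathcal E(c)$, where

$$
\begin{aligned}
\mathcal E(c)={}&m^6U_0\left[\frac{2c^2}\tau+\frac{(1-c)[2c\tau+m^2(1+5c)]}{Y^2}\right]\\
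&+m^4U_1\left[\frac{(1-c)[\tau(1+c)-2m^2c]}{2Y^2}-\frac{3c^2}{2\tau}\right].
\end{aligned}
$$

The term proportional to $c$ cancels between the two channels. Since $Y^2\ge\max(\tau^2,4m^2\tau)$, the two brackets in $\mathcal E$ are at most $8/\tau$ and $5/(2\tau)$ in absolute value. Eq. (18) gives $U_1\le4m^2U_0/3$. We arrive at a formula valid at every energy:

$$
\mathcal M=-\frac{g^2}{m^4}\sum_{c=\pm\cos\theta}\left[\Phi\,G_V(q^2)+\Psi\,G_S(q^2)-\mathcal E(c)\right],\qquad|\mathcal E(c)|\le\frac{24\,m^6U_0}{q^2}. \tag{20}
$$

At fixed angle, $\Phi/q^2\to(3+c)/(1-c)$ and $\Psi/q^2\to1$, with corrections $O(m^2/E^2)$. The two main terms have the same sign and cannot cancel. Also, $q^2G_V$ and $q^2G_S$ increase with $q$.

If $\mathcal M$ is bounded, then so is $q^2G_V$. By monotone convergence $\rho$ lies in the domain of $L_0$, and Eq. (18) gives $\sigma\in L^2$.

Conversely, suppose $\sigma\in L^2$. Then $\rho$ lies in the domain of $L_0$, and Eq. (2) gives $J\in W_1^2$ with $dJ=\omega$. So $q^2G_V\to\|\sigma\|_2^2$ and $q^2G_S\to\|\omega\|_2^2$. We have shown the following.

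*The amplitude of $X_LX_L\to X_LX_L$ at a fixed angle is bounded at high energy if and only if $d\varphi\in L^4$. In that case it tends to*

$$
\mathcal M_\infty=-\frac{g^2}{m^4}\sum_{c=\pm\cos\theta}\left[\frac{3+c}{1-c}\,\|\sigma\|_2^2+\|\omega\|_2^2\right]. \tag{21}
$$

*Otherwise $\mathcal M\to-\infty$, with $\mathcal M=o(E^2)$.*

Let us compare with the NG fields. Their vector exchange contributes $-[2k^2(3+c)+4m^2]G_V$ to $m^4T$. Their quartic vertex and scalar exchange contribute

$$
-(J,L_1J)+\Big(J,\frac{L_1^2}{L_1+q^2}J\Big)=-q^2G_S .
$$

If these two terms diverge separately, we add them mode by mode. Eq. (20) then gives, on every $K$,

$$
\mathcal M=\mathcal M_{NG}\left[1+O(m^2/E^2)\right]. \tag{22}
$$

So the first step of the usual argument survives in this channel. The second step, that $\mathcal M_{NG}$ is $O(1)$, holds exactly when $d\varphi\in L^4$.

## 7 Amplitudes in the GUT on conifold

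On a conifold, expand $\varphi$ in Bessel functions at each tip. Let $\nu$ be the smallest positive exponent that occurs with a nonzero coefficient.

Suppose $\nu<1$. At the tip $j$ we have, for some $\varepsilon>0$,

$$
\varphi=\varphi_{j0}+r^\nu\left(\varphi_{j+}e^{i\nu\vartheta}+\varphi_{j-}e^{-i\nu\vartheta}\right)+O(r^{\nu+\varepsilon}),
$$

where coefficients forbidden by the holonomy are zero. The expansion may be differentiated. Up to $O(r^{2\nu-2+\varepsilon})$, it gives $\sigma=\sigma_jr^{2\nu-2}$ and $*\omega=\omega_jr^{2\nu-2}$, with

$$
\sigma_j=2\nu^2(|\varphi_{j+}|^2+|\varphi_{j-}|^2),\qquad\omega_j=2\nu^2(|\varphi_{j+}|^2-|\varphi_{j-}|^2). \tag{23}
$$

For a real function $u$, define

$$
H_u=\big(u,(L_0+q^2)^{-1}u\big)=\sup_b\left[2(u,b)-\|db\|_2^2-q^2\|b\|_2^2\right].
$$

Then $G_V=H_\sigma$. Since $L_1(L_1+q^2)^{-1}=d^*(dd^*+q^2)^{-1}d$, the Hodge star gives $G_S=H_{*\omega}$. There is no boundary term at a tip, because $J=O(r^{\nu-1})$.

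We evaluate both functions at once. Write $u=u^{(0)}+u^{(1)}$, where $u^{(0)}=\sum_ju_j\chi(r)r^{2\nu-2}$. The cutoff $\chi$ equals 1 near the tip and is supported in $r<r_0/2$, inside the flat region.

Requiring $b$ to vanish on the circles $r=r_0$, or allowing it to jump there, bounds $H_{u^{(0)}}$ from below and above. Both bounds are radial problems. Their Green functions are $\mathrm I_0(qr_<)[\mathrm K_0(qr_>)+O(e^{-2qr_0})\mathrm I_0(qr_>)]$. Up to exponentially small terms we may therefore use infinite cones:

$$
H_{u^{(0)}}=2\pi\sum_j\beta_ju_j^2\int_0^\infty\frac{\hat u(\lambda)^2\,\lambda\,d\lambda}{\lambda^2+q^2},\qquad\hat u(\lambda)=\int_0^\infty\chi\,r^{2\nu-1}\mathrm J_0(\lambda r)\,dr .
$$

The function $\hat u$ is bounded. At large $\lambda$ it equals $2^{2\nu-1}\lambda^{-2\nu}\,\Gamma(\nu)/\Gamma(1-\nu)$, up to rapidly decreasing terms. We use

$$
\int_0^\infty\frac{\lambda^{x-1}d\lambda}{\lambda^2+q^2}=\frac{\pi q^{x-2}}{2\sin(\pi x/2)},\qquad0<x<2.
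$$

For $\nu<1/2$ we take $x=2-4\nu$. For $\nu>1/2$ we first subtract $\|u^{(0)}\|_2^2$ from $q^2H_{u^{(0)}}$ and take $x=4-4\nu$. At $\nu=1/2$ the integral is logarithmic. The result is

$$
q^2H_u=\begin{cases}\left[\kappa(\nu)\sum_j\beta_ju_j^2+o(1)\right]q^{2-4\nu},&0<\nu<\frac12,\\[2pt] \left[2\pi\sum_j\beta_ju_j^2+o(1)\right]\ln q,&\nu=\frac12,\\[2pt] \|u\|_2^2+\left[\kappa(\nu)\sum_j\beta_ju_j^2+o(1)\right]q^{2-4\nu},&\frac12<\nu<1,\end{cases} \tag{24}
$$

where

$$
\kappa(\nu)=\frac{4^{2\nu-1}\pi^2\,\Gamma(\nu)^2}{\Gamma(1-\nu)^2\sin2\pi\nu}. \tag{25}
$$

We must check that $u^{(1)}$ does not affect Eq. (24). Choose $\nu'$ slightly larger than $\nu$, so that $|u^{(1)}|\le C(1+\sum_j\chi r^{2\nu'-2})$.

For $\nu\le1/2$, positivity of the Green function and the computation above show that $H_{u^{(1)}}$ is of lower order. Since $H_u^{1/2}$ is a seminorm, so are the cross terms.

For $\nu>1/2$ we use instead the squared seminorm

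$$
\|u\|_2^2-q^2H_u=\min_b\left[\|u-b\|_2^2+q^{-2}\|db\|_2^2\right]. \tag{26}
$$

Taking for $b$ the function $u^{(1)}$ cut off at $r\sim1/q$ bounds its value on $u^{(1)}$ by $O(q^{2-4\nu'})$. This completes the proof of Eq. (24).

If $\nu\ge1$, then $\sigma$ and $*\omega$ belong to $W_0^2$, and Eq. (26) is $O(q^{-2})$.

Inserting Eq. (24) into Eq. (20), we obtain for $0<\nu<1/2$

$$
\mathcal M=-\frac{g^2\kappa(\nu)}{m^4}\sum_j\beta_j\sum_{c=\pm\cos\theta}\left[\frac{3+c}{1-c}\sigma_j^2+\omega_j^2\right]\left[2E^2(1-c)\right]^{1-2\nu}\big(1+o(1)\big). \tag{27}
$$

The coefficient does not vanish at any angle. For $\nu=1/2$, the factor $\kappa(\nu)[2E^2(1-c)]^{1-2\nu}$ is replaced by $2\pi\ln(E/m)$.

For $1/2<\nu<1$, the right side of Eq. (27) equals $\mathcal M-\mathcal M_\infty$. Thus the amplitude agrees with its $O(1)$ limit up to $O(m/E)$ if and only if $\nu\ge3/4$.

Finally we consider $SU(5)$ with the twists

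$$
\exp\left[\tfrac{2\pi i}5\,\alpha_j\,\mathrm{diag}(2,2,2,-3,-3)\right],\qquad0<\alpha_j<1,\qquad\sum_j\alpha_j\in\mathbb Z .
$$

They leave $SU(3)_c\times SU(2)_L\times U(1)_Y$ unbroken and give $X$ the phases $e^{2\pi i\alpha_j}$. Hence

$$
\nu_*=\min_j\frac{\min(\alpha_j,1-\alpha_j)}{\beta_j}.
$$

If $\nu_*<1$, some $X$ mode has $\nu=\nu_*$. To see this, apply Green's formula with the function $\chi r^{-\nu_*}e^{\mp i\nu_*\vartheta}$, which lies in $L^2$. It expresses $\varphi_{j\pm}$ as a continuous functional on the domain of $L_0$. This functional is nonzero on $\chi r^{\nu_*}e^{\pm i\nu_*\vartheta}$, so it cannot vanish on a complete set of modes.

For $\alpha_j=1/2$ the twist acts on the gauge field as the parity $P'=\mathrm{diag}(-1,-1,-1,1,1)$ of Ref. [4]. Flat examples are obtained by gluing two copies of a polygon along their edges and placing $P'$ at every corner, the number of corners being even. A corner of interior angle $\phi$ has exponent $\pi/(2\phi)$. Table 2 collects the results.

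**Table 2.** The amplitude of $X_LX_L\to X_LX_L$ on a conifold. The constant $C$ is positive and is fixed by Eq. (27).

| Exponent | High-energy behavior | Example with the twist $P'$ |
|---|---|---|
| $\nu\ge1$ | $\mathcal M_\infty+O(E^{-2})$ | rectangle ($T^2/Z_2$), $\nu_*=1$ |
| $1/2<\nu<1$ | $\mathcal M_\infty+CE^{2-4\nu}$ | regular hexagon, $\nu_*=3/4$ |
| $\nu=1/2$ | $-C\ln E$ | twists at two points of a smooth sphere, flat near them |
| $0<\nu<1/2$ | $-CE^{2-4\nu}$ | L-shaped hexagon, $\nu_*=1/3$ |

The L-shaped model is flat away from its tips and has the same breaking pattern as the orbifold GUT. Its sum rules hold, yet it contains an $X$ boson whose amplitude grows as $E^{2/3}$. With continuous twists, every power between $E^0$ and $E^2$ occurs, and negative deficit angles are not needed.

## 8 Summary and discussion

We have studied tree amplitudes of KK gauge bosons on internal spaces that need not be smooth. In sections 3 and 4 we derived the Ward identity and the $N$-point equivalence theorem (9) from integrability conditions. Section 5 showed that these hold for every $N$ on orbifolds and warped intervals, and for $\nu_*>1-2/N$ on conifolds. In sections 6 and 7 we found that the four-point condition is also necessary for like-charge scattering, and computed the growth when it fails.

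Gauge invariance and the sum rules alone do not guarantee a bounded amplitude. If $g_n$ is the coupling of two $X$ bosons to the neutral KK vector of mass $M_n$, the sum rules involve $\sum g_n^2$ and $\sum M_n^2g_n^2$. By section 6, boundedness is equivalent to the convergence of the next moment, $\sum M_n^4g_n^2$. This moment is finite on an orbifold, and it diverges on a conifold with $\nu\le1/2$.

The growth $E^{2-4\nu}$ is slower than the $g^2E^2$ expected on dimensional grounds for coupled channels in six dimensions. We therefore do not expect it to lower the cutoff parametrically. It changes the amplitude of a single channel between the compactification scale and the cutoff.

Our results concern tree amplitudes of the action (1), without operators localized at the tips. The BRST identities of Refs. [4, 8] formally extend to loops, which we have not treated. For $N>4$ we have proved only that $\nu_*>1-2/N$ is sufficient. It is the threshold at which $\int|df|^N$ diverges, and whether it is also necessary remains open.
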